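\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Perm}{\mathit{Perm}}
\newcommand{\perm}{\mathit{perm}}
\newcommand{\Mar}{\mathit{Margin}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\down}{\mathsf{down}}
\newcommand{\Wide}{\mathsf{wide}}
\newcommand{\Zero}{\mathsf{zero}}

\title{Exact Permissiveness and Robustness Analysis\\ of Timed Automata Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much timing imprecision a timed automaton can tolerate. Its
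\emph{permissiveness} measures how wide the intervals of delays offered by a
controller can be if a target must be reached whichever delays are taken. Its
\emph{safety margin} measures how far its guards can be relaxed before an error
becomes reachable. Exact algorithms are known for the first quantity on acyclic
automata and for the second on flat automata. We settle the general case of both
problems negatively. Three clocks suffice to make either quantity irrational.
With nine clocks, it is undecidable whether the permissiveness equals
$(\sqrt5-1)/2$, whether it is rational, and whether some controller attains it.
We prove corresponding results for the safety margin and for the largest
admissible perturbation in B\"uchi control. The proofs set two one-sided timing
requirements against each other so that, at one irrational level of
permissiveness, they force the controller to spell out the Fibonacci word.
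\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} are a standard model for systems whose correctness
depends on the passage of time. They are used to check requirements (``the gate
is always closed when the train arrives'') and to construct schedules that meet
them. Their semantics assumes that delays can be chosen and measured exactly.
No implementation does this, so one also needs to know how much imprecision a
design can absorb.

For control problems, this can be expressed using \emph{multi-strategies}.
A multi-strategy offers a set of choices at each step, and it is sound if the
objective is met however those choices are resolved. Dr\"ager, Forejt,
Kwiatkowska, Parker and Ujma~\cite{DFKPU15} study the trade-off between
soundness and the amount of choice offered in stochastic games. In a timed
automaton, the natural sets to offer are intervals of delays~\cite{BFM15}.
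The \emph{permissiveness} of the automaton is the supremum of the widths that a
sound multi-strategy can maintain at every step. Clement, J\'eron, Markey and
Mentr\'e~\cite{CJMM20} compute it for acyclic automata and leave automata with
cycles open.

For verification, the usual approach is to enlarge every guard by some
$\delta>0$~\cite{Pur00,DDMR08}. The \emph{safety margin} is the value of $\delta$
beyond which an error location becomes reachable. Jaubert and
Reynier~\cite{JR11} compute it for flat automata, which have no nested cycles.
To our knowledge, the general case has remained open here too.

In this paper, we show that neither problem has an exact algorithm. Let
$g=(\sqrt5-1)/2$. We first give an automaton with three clocks whose
permissiveness is $g$. Then, from a two-counter machine, we build an automaton
with nine clocks whose permissiveness is $g$ if the machine runs forever, and a
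larger rational number if it halts. A small change to the construction gives the
same results for safety margins. This contrasts with the fact that both
quantities can be approximated to any precision.

The main obstacle is that imprecision is monotone. Wider intervals only ever
hurt the controller, so an automaton has no way to test that a delay
\emph{equals} the unknown width. We get round this with an idea from the
square-root-sum reduction in~\cite[Appendix~A.3]{DFKPU15}. There, soundness
bounds a product of two probabilities and the penalty bounds their sum. The two
bounds meet at a square root, where the multi-strategy has no freedom left.
We apply this idea to an entire sequence of decisions. If a controller offers
intervals of width $p$ and uses one of two cycles with frequency $\xi$, our
automata require, asymptotically,
\[
  \xi\ge p \qquad\text{and}\qquad p\,(1+\xi)\le 1 .
\]
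These bounds meet at $p=g$. At that width they determine every single decision,
and the resulting sequence is aperiodic. Four copies of the sequence, read at
different offsets, are enough to simulate a counter machine.

\subsection{Related Work}

Permissive strategies go back to Bernet, Janin and Walukiewicz~\cite{BJW02}, and
were first compared by means of penalties in~\cite{BDMR09}. Bouyer, Fang and
Markey~\cite{BFM15} solve a timed version for one clock, with penalties summed
along a run. We use the measure of~\cite{CJMM20}, which is the closest earlier
work. Timed games with a \emph{given} amount of jitter are solved
in~\cite{CHP11}. For B\"uchi objectives, \cite{SBMR13} decides whether
\emph{some} positive perturbation can be tolerated, and \cite{BMRS19} computes
the largest one for a given lasso.

For enlargement, positivity of the safety margin is
decidable~\cite{Pur00,DDMR08,BMS11}, and Sankur~\cite{San15} gives a symbolic
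semi-algorithm that finds a safe enlargement. Our three-clock example uses
Puri's observation~\cite{Pur00} that a small amount of slack can be accumulated
by repeating a cycle.

Reachability is undecidable for parametric timed automata~\cite{AHV93} and, as
shown by Miller~\cite{Mil00}, for automata with irrational constants. The
simulation of counters with the help of an irrational constant is therefore not
new, but these results rely on exact comparisons, which are unavailable here.
An enlarged automaton is a lower/upper bound automaton~\cite{HRSV02} with a
single parameter. The negative result on parameter synthesis for that class
in~\cite{JLR15} uses lower and upper parameters together.

Finally, our intermediate model is a multi-dimensional energy
graph~\cite{CDHR10} with a real parameter. Sturmian words are known to arise as
optimal schedules of max-plus systems~\cite{BM02}, and undecidability results
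for the growth rates of such systems appear in~\cite{DGM17}. We do not use these
results.

\section{Preliminaries}

For a real number $t$, we write $\{t\}$ for its fractional part and $\|t\|$ for
its distance to the nearest integer. Throughout, $g=(\sqrt5-1)/2\approx0.618$,
so that $g^2+g=1$.

\subsection{Timed Automata}

A \emph{timed automaton} $\A$ has finite sets of locations, clocks and
transitions, an initial location and a target location. A transition
$(\ell,\gamma,R,\ell')$ has a set $R$ of clocks to reset and a \emph{guard}
$\gamma$, which is a conjunction of constraints $x\le c$ and $x\ge c$ with
$c\in\mathbb N$. A configuration $(\ell,\nu)$ consists of a location and a
non-negative value for each clock. From $(\ell,\nu)$, the transition can be taken
with delay $t\ge0$ if $\nu+t$ satisfies $\gamma$. This leads to $(\ell',\nu')$,
where $\nu'$ is $0$ on $R$ and agrees with $\nu+t$ elsewhere. A \emph{run} is a
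sequence of such steps from the initial location with all clocks at $0$.
We do not need invariants, strict constraints or diagonal constraints.

\subsection{Multi-Strategies and Permissiveness}

A \emph{move} in a configuration is a transition together with a closed, bounded,
non-empty interval of delays, each of which allows the transition to be taken.

\begin{defi}[Sound multi-strategy]
A \emph{multi-strategy} $\theta$ is a partial function mapping finite runs to
moves in their last configurations. A run \emph{complies} with $\theta$ if each
step uses the transition, and one of the delays, that $\theta$ offers after the
preceding steps. We call $\theta$ \emph{sound} if it is defined on every finite
compliant run that has not visited the target, and no infinite compliant run
avoids the target.
\end{defi}

\begin{defi}[Permissiveness]
For a sound $\theta$, let $\perm(\theta)$ be the infimum of the lengths of the
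intervals it offers on compliant runs before the target is visited. The
\emph{permissiveness} $\Perm(\A)$ is the supremum of $\perm(\theta)$ over all
sound $\theta$. A sound multi-strategy attaining it is \emph{optimally
permissive}.
\end{defi}

Admitting open intervals would not change $\Perm(\A)$, since they contain closed
intervals of almost the same length. Our statements about attainment refer to
closed intervals.

\begin{exa}
Suppose the target is reached by two consecutive transitions. The first has guard
$x\le1$ and resets $y$. The second has guard $y\ge1\wedge x\le2$. If the first
interval has length $p$, then its delay may be at least $p$, which leaves at most
$1-p$ for the second interval. Hence $\Perm(\A)=\frac12$, and offering
$[0,\frac12]$ and then $[1,\frac32]$ is optimally permissive.
\end{exa}

For B\"uchi objectives, the \emph{perturbation game} of~\cite{SBMR13} with
parameter $\delta>0$ lets the controller offer moves whose intervals have length
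exactly $2\delta$. The controller wins if every compliant run is infinite and
visits the target infinitely often. The \emph{largest admissible perturbation} is
the supremum of the $\delta$ for which it wins.

\subsection{Enlargement and Safety Margins}

For real $\delta\ge0$, the \emph{enlargement} $\A[\delta]$ replaces each
constraint $x\le c$ by $x\le c+\delta$, and each $x\ge c$ by $x\ge c-\delta$.
Here the target represents an error.

\begin{defi}[Safety margin]
$\Mar(\A)$ is the infimum of the $\delta\ge0$ for which the target is reachable in
$\A[\delta]$.
\end{defi}

\section{Exact Robustness Analysis}

We now state the problem and our results. The constructions behind them are given
in Section~\ref{sec:constructions}, with two routine proofs deferred to the
appendix.

\begin{defi}[Exact algorithm]
An \emph{exact algorithm} for a real-valued quantity of timed automata returns a
finite description of its value from which equality with a given real algebraic
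number can be decided.
\end{defi}

Fractions, polynomials with isolating intervals and first-order formulas over the
ordered field of reals are all descriptions of this kind.

\para{Approximation}
We first recall what standard techniques provide. For rational $p>0$, the
existence of a sound $\theta$ with $\perm(\theta)\ge p$ is a timed game with
rational constants, and is decidable (cf.~\cite{CHP11}). Similarly, reachability in
$\A[\delta]$ is decidable for rational $\delta$~\cite{AD94}. Bisection therefore
approximates any finite value of $\Perm(\A)$ or $\Mar(\A)$ to any precision.

\para{Optimality}
The first result shows that, once cycles are present, the exact values need not
be rational. It also shows that no finite unfolding reduces the computation of
permissiveness to the acyclic case.

\begin{thm}\label{thm:irrational}
There are timed automata $\A_0$ and $\A_0'$ with three clocks such that
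$\Perm(\A_0)=g$ and $\Mar(\A_0')=1-g$. No multi-strategy for $\A_0$ is optimally
permissive. Moreover, for each $n$, the sound multi-strategies that always reach
the target within $n$ steps have permissiveness bounded away from $g$.
\end{thm}

\para{Decidability}
One might still hope to compute the values as algebraic numbers. Our main theorem
rules this out.

\begin{thm}\label{thm:main}
From a two-counter machine $\M$, one can construct timed automata $\A_\M$ and
$\A_\M'$ with nine clocks such that $\Mar(\A_\M')=1-\Perm(\A_\M)$ and:
\begin{enumerate}
\item if $\M$ does not halt, then $\Perm(\A_\M)=g$ and no multi-strategy is
optimally permissive;
\item if $\M$ halts, then $\Perm(\A_\M)$ is a rational number in $(g,1)$ and some
multi-strategy is optimally permissive.
\end{enumerate}
In both automata, all constants are at most $184$ and every cycle resets every
clock.
\end{thm}

\begin{cor}
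There is no exact algorithm for the permissiveness, the safety margin or the
largest admissible perturbation. This holds even for automata with nine clocks
whose value is promised to be algebraic of degree at most two. For each of the
three quantities, it is undecidable whether the value is rational, and whether two
given automata have the same value. The existence of an optimally permissive
multi-strategy is also undecidable.
\end{cor}

\begin{proof}
Halting of two-counter machines is undecidable~\cite{Min67}. By
Theorem~\ref{thm:main}, each of the following holds exactly when $\M$ halts:
$\Perm(\A_\M)\ne g$; $\Perm(\A_\M)$ is rational; $\Perm(\A_\M)\ne\Perm(\A_0)$;
$\Perm(\A_\M)$ is attained. The first three have counterparts for $\Mar(\A_\M')$,
with $1-g$ and $\A_0'$ in place of $g$ and $\A_0$.

For the perturbation game, add an unguarded self-loop at the targets of $\A_\M$
and $\A_0$. A sound multi-strategy stays sound when its intervals are replaced by
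subintervals. So the controller wins with parameter $\delta$ exactly when some
sound $\theta$ has $\perm(\theta)\ge2\delta$. The largest admissible perturbation is
thus half the permissiveness, and the same argument applies.
\end{proof}

\section{Budget-Based Constructions}\label{sec:constructions}

We begin with an untimed model in which the interval width appears as a cost, and
encode it in timed automata. We then build an instance whose critical cost is
$g$, and finally combine four copies of that instance to simulate a counter
machine.

\subsection{Budget Graphs}

\begin{defi}[Budget graph]
A \emph{budget graph} $\G$ of dimension $d$ is a finite directed multigraph with a
source $q_0$ that has no incoming edges and a target $q_f\ne q_0$ that has no
outgoing edges. Each edge carries vectors $a\in\{-2,\dots,2\}^d$ and
$k\in\{1,\dots,4\}^d$. For $p>0$, the \emph{effect} of the edge is $a-pk$.
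\end{defi}

Edges leaving $q_0$ are called \emph{initial}. Along a path from $q_0$, the
\emph{balance} $r^t\in\mathbb R^d$ is the sum of the effects of the first $t$
edges. The path is \emph{$p$-feasible} if all entries of all its balances are
non-negative. It is \emph{$p$-bounded} if they all lie in $[0,2]$, and
\emph{accepting} if it ends in $q_f$. We let
\[
  F(\G)=\{p>0 \mid \G \text{ has a $p$-feasible accepting path}\}.
\]
For $t\ge1$, each entry of $r^t$ has the form $\alpha-p\kappa$ with integers
$\alpha$ and $\kappa\ge1$. This gives the following fact.
\begin{equation}\label{eq:path}
\text{A non-empty path is $p$-feasible if and only if $p$ is at most some
rational number,}
\end{equation}
namely the least of its ratios $\alpha/\kappa$. In particular, $F(\G)$ is downward
closed in $(0,\infty)$.

\begin{exa}\label{ex:g0}
The graph $\G_0$ has dimension two, vertices $q_0,q_1,q_f$ and four edges:
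\[
\begin{array}{lll}
\text{edge} & \text{endpoints} & \text{effect}\\ \hline
\mathit{start} & q_0\to q_1 & (1-p,\ 1-p)\\
\mathtt 0 & q_1\to q_1 & (-p,\ 1-p)\\
\mathtt 1 & q_1\to q_1 & (1-p,\ 1-2p)\\
\mathit{exit} & q_1\to q_f & (-1-p,\ 1-p)
\end{array}
\]
For $p=\frac35$, the path $\mathit{start}\ \mathtt{11011011}$ is $p$-bounded and
ends with balance $(\frac85,0)$. This is just enough to take $\mathit{exit}$, so
$\frac35\in F(\G_0)$.
\end{exa}

\subsection{From Budget Graphs to Timed Automata}\label{sec:encoding}

Given $\G$ of dimension $d$, we define an automaton $\A(\G)$ with clocks
$y,x_1,\dots,x_d$. Put $B_j=20j$ and $T=20(d+1)$. A run proceeds in \emph{rounds},
one for each edge of a path in $\G$, and $y$ measures time within the current
round. Entry $j$ of the balance is represented by how long after time $B_j$ the
clock $x_j$ is last reset in the round.

The vertices of $\G$ are locations of $\A(\G)$, with $q_0$ initial and $q_f$ the
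target. For an edge with vectors $a$ and $k$, and for $1\le j\le d$, define:
\begin{align}
m_j&=2k_j, & U_j&=B_j+2a_j-2(m_j-1) && \text{if the edge is initial,}
\label{eq:init}\\
m_j&=2k_j-1, & U_j&=T+2a_j-2(m_j-1) && \text{otherwise.}\label{eq:reg}
\end{align}
Note that $2\le U_j\le T+4$. The edge is replaced by a chain of transitions
through fresh locations. The chain consists of \emph{blocks} $1,\dots,d$ in this
order, followed by a \emph{tick}.
\begin{itemize}
\item Block $j$ has $m_j$ transitions, each of which resets only $x_j$. The first
has the constraint $x_j\le U_j$ and the others have $x_j\le2$. The last one (which
may also be the first) additionally has the constraint $y\ge B_j$.
\item The tick has guard $T\le y\le T+2$ and resets only $y$.
\end{itemize}
The controller would like resets of $x_j$ to be late and ticks to be early. If it
offers intervals of length $p$, each of these transitions can cost it $p$ time
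units.

The automaton $\A'(\G)$, used for safety margins, is obtained by two changes.
First, initial edges also use $m_j=2k_j-1$, with $U_j$ computed from this $m_j$ as
in~\eqref{eq:init}. Second, every upper bound in a guard is then decreased by $1$
and every lower bound is increased by $1$.

\para{Correctness}
We treat the two automata in turn.

\begin{lem}\label{lem:perm}
Let $p>0$.
\begin{enumerate}
\item If $\A(\G)$ has a sound $\theta$ with $\perm(\theta)\ge p$, then some run
complying with $\theta$ follows a $p$-feasible accepting path of $\G$.
\item If $p\le1$ and $\G$ has a $p$-bounded accepting path, then $\A(\G)$ has a
sound $\theta$ with $\perm(\theta)\ge p$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), consider the compliant run that takes the left endpoint of the offered
interval at block transitions and the right endpoint at ticks. Each interval has
length at least $p$ and satisfies the guard throughout. So, in this run, a block
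transition with constraint $x_j\le c$ is taken with $x_j\le c-p$, and a tick is
taken with $y\ge T+p$. By soundness, the run follows an accepting path. Let
$r^1,r^2,\dots$ be its balances.

Fix $j$, and let $s^t$ be the value of $y$ at the last transition of block $j$ in
round $t$. We show by induction that
\begin{equation}\label{eq:invariant}
  s^t\le B_j+2r^t_j .
\end{equation}
In round $1$ we have $x_j=y$ until block $j$ begins. By~\eqref{eq:init},
\[
  s^1\le U_j-p+(m_j-1)(2-p)=B_j+2a_j-m_jp=B_j+2r^1_j .
\]
In round $t>1$, at the first transition of block $j$, we have
$x_j=y+Y-s^{t-1}$, where $Y\ge T+p$ is the value of $y$ at the preceding tick.
Hence $y\le s^{t-1}+U_j-T-2p$ at that transition. By~\eqref{eq:reg},
\begin{equation}\label{eq:step}
  s^t\le s^{t-1}+U_j-T-2p+(m_j-1)(2-p)=s^{t-1}+2(a_j-pk_j).
\end{equation}
This proves~\eqref{eq:invariant}. The guard $y\ge B_j$ gives $s^t\ge B_j$, and so
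$r^t_j\ge0$.

For (2), the multi-strategy follows the given path. Consider a round that changes
the balance from $r$ to $r'$. For the $i$th transition of block $j$, it offers the
delays that put $y$ in $[z_{j,i},z_{j,i}+p]$, where
\begin{equation}\label{eq:schedule}
  z_{j,i}=B_j+2r'_j-(m_j-i)(2-p).
\end{equation}
For the tick, it offers the delays that put $y$ in $[T,T+p]$.

These delays are non-negative. Indeed, within a block, consecutive windows start
$2-p\ge p$ apart. Also, since $m_j\le8$ and $0\le r'_j\le2$, the windows of block
$j$ lie in $[B_j-14,B_j+5]$. These ranges are disjoint, increase with $j$, and lie
between $0$ and $T$.

It remains to check the guards. The guard of the tick holds. At the last
transition of block $j$ we have $y\ge B_j+2r'_j\ge B_j$. At the $i$th transition
with $i>1$ we have $x_j\le z_{j,i}+p-z_{j,i-1}=2$. At the first transition in
round $1$,
\[
  x_j=y\le z_{j,1}+p=B_j+2a_j-2(m_j-1)+(m_j-2k_j)p=U_j .
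\]
In a later round, $x_j$ was last reset in the previous round at some
$y\ge B_j+2r_j$, and that round ended at some $y\le T+p$. So, at the first
transition,
\begin{equation}\label{eq:first}
  x_j\le z_{j,1}+p+(T+p)-(B_j+2r_j)
  =T+2a_j-2(m_j-1)+(m_j+1-2k_j)p=U_j .
\end{equation}
Thus all moves are legal, every interval has length $p$, and every compliant run
reaches $q_f$.
\end{proof}

\begin{lem}\label{lem:enlarge}
Let $0<p\le1$. If the target is reachable in $\A'(\G)[1-p]$, then $p\in F(\G)$.
If $\G$ has a $p$-bounded accepting path, then the target is reachable in
$\A'(\G)[1-p]$.
\end{lem}

The proof uses the same calculations, with all resets of $x_j$ shifted by $p$; see
Appendix~\ref{app:enlarge}. We will apply the two lemmas in the following form.

\begin{thm}\label{thm:transfer}
Let $\mu=\sup F(\G)$. Suppose that $\frac12<\mu<1$ and that $\G$ has a $p$-bounded
accepting path for every $p\in F(\G)$ with $p>\frac12$. Then $\Perm(\A(\G))=\mu$ and
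$\Mar(\A'(\G))=1-\mu$. An optimally permissive multi-strategy for $\A(\G)$ exists if
and only if $\mu\in F(\G)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:perm}, for $p>\frac12$ there is a sound $\theta$ with
$\perm(\theta)\ge p$ if and only if $p\in F(\G)$. By Lemma~\ref{lem:enlarge}, for
$0\le\delta<\frac12$ the target is reachable in $\A'(\G)[\delta]$ if and only if
$1-\delta\in F(\G)$. All three claims follow.
\end{proof}

\subsection{Two Opposing Budgets}

We return to Example~\ref{ex:g0}. Call the two entries $(u,w)$ of its balance a
\emph{pair}, and say that the pair \emph{reads} a letter $\mathtt0$ or $\mathtt1$
when the effect of that loop is added to it. The effect of $\mathit{start}$ is
$(1,0)$ plus the effect of $\mathtt0$, so we count $\mathit{start}$ as reading a
first letter $\mathtt0$. The \emph{position} of the pair is the number of letters it
has read.

\begin{lem}\label{lem:pair}
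Suppose that a pair is at position $n\ge1$ and has read $N$ letters $\mathtt1$.
Then
\begin{equation}\label{eq:conserved}
  gu+w=g+(g-p)\bigl(N+(1+g)n\bigr).
\end{equation}
Moreover:
\begin{enumerate}
\item if $p=g$, then $u,w\ge0$ if and only if $N=\lfloor ng\rfloor$;
\item if $p\ge g$ and $u,w\ge0$, then $u,w\le1$ and $n(p-g)\le g$.
\end{enumerate}
\end{lem}

\begin{proof}
Summing the effects gives $u=1+N-np$ and $w=n-(n+N)p$. Together with $g(1+g)=1$,
this yields~\eqref{eq:conserved}. For $p=g$, the condition $u\ge0$ says
$N\ge ng-1$, and $w\ge0$ says $N\le n(1-g)/g=ng$. As $ng$ is irrational, (1) follows.
Under the assumptions of (2), we have $0\le gu+w\le g-n(p-g)\le g$, which gives all
the stated bounds.
\end{proof}

For $p=g$, then, a pair at position $n$ has exactly one letter that it can read
next, namely
\[
  f_n=\lfloor(n+1)g\rfloor-\lfloor ng\rfloor .
\]
Up to its first letter and the naming of the letters, $f_0f_1f_2\dots$ is the
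Fibonacci word~\cite[Chapter~2]{Lot02}. For $p<g$, the quantity $gu+w$ grows
steadily, and this eventually pays for the exit.

\begin{lem}\label{lem:g0}
We have $F(\G_0)=(0,g)$, and $\G_0$ has a $p$-bounded accepting path for every
$p\in(\frac12,g)$.
\end{lem}

\begin{proof}
The edge $\mathit{exit}$ needs $u\ge1+p$. For $p\ge g$, this is excluded by
Lemma~\ref{lem:pair}(2).

Let $\frac12<p<g$. After $\mathit{start}$, repeatedly read $\mathtt1$ if
$w\ge2p-1$, and $\mathtt0$ otherwise. Initially $w=1-p\in[0,p)$, and both cases keep
$w$ in $[0,p)$. By~\eqref{eq:conserved}, $gu+w$ exceeds $g$ and tends to infinity.
Hence $u$ stays positive and also tends to infinity. Take $\mathit{exit}$ as soon as
$u\ge1+p$. Each letter increases $u$ by at most $1-p$, so $u<2$ at that moment, and
the resulting path is $p$-bounded. Smaller values of $p$ belong to $F(\G_0)$ by
downward closure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irrational}]
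Take $\A_0=\A(\G_0)$ and $\A_0'=\A'(\G_0)$. The values and the absence of an optimal
multi-strategy follow from Lemma~\ref{lem:g0} and Theorem~\ref{thm:transfer}. If a
sound $\theta$ with $\perm(\theta)=p>0$ always reaches the target within $n$ steps,
then Lemma~\ref{lem:perm}(1) gives a $p$-feasible accepting path with at most $n$
edges. There are finitely many accepting paths of that length. For each of them,
the rational bound in~\eqref{eq:path} is smaller than $g$, since $g\notin F(\G_0)$.
\end{proof}

\subsection{Simulating Counter Machines}

A \emph{two-counter machine} has counters $c_1,c_2$, initially $0$, and a finite
list of labelled instructions of the forms
\[
  \text{$c_i:=c_i+1$; goto $l$}
  \qquad\text{and}\qquad
  \text{if $c_i=0$ goto $l$, else $c_i:=c_i-1$; goto $l'$},
\]
together with one halting instruction.

We use dimension $8$, grouped into pairs $0,1,2,3$. Let $n_i$ be the position of
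pair $i$, and call $D_i=n_i-n_0$ its \emph{offset}. Offsets $D_1$ and $D_2$ hold the
counters, and pair $3$ serves as a timer. Every edge of a budget graph has a cost
in every entry, so no pair can stand still. We therefore use three kinds of edges,
where $i\in\{1,2,3\}$:
\begin{itemize}
\item a \emph{shift}: every pair reads one letter, so the offsets are unchanged;
\item $\up(i)$: pair $i$ reads two letters and the others read one, so $D_i$
increases by $1$;
\item $\down(i)$: pair $i$ reads one letter and the others read two, so $D_i$
decreases by $1$.
\end{itemize}
Each of these stands for a family of parallel edges, one for each choice of
letters. The effect on a pair is the sum of the effects of its letters, so the
vectors $a$ and $k$ are in the permitted ranges.

By Lemma~\ref{lem:pair}(1), a $g$-feasible path that reaches such a family can
always be extended through it, by letting each pair read the next letters of $f$.
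Conversely, in any shift of a $g$-feasible path, pair $i$ reads $f_{n_i}$.

\para{Events}
A shift is an \emph{$i$-event} if pair $0$ reads $\mathtt0$ and pair $i$ reads
$\mathtt1$. On a $g$-feasible path, this happens exactly when $n_0\in E(D_i)$, where,
for $D\ge0$,
\[
  E(D)=\{n\ge0\mid f_n=0,\ f_{n+D}=1\}.
\]
Clearly $E(0)$ is empty. For other offsets, the spacing of events is determined,
up to a constant factor, by
\[
  \lambda(D)=\min\bigl(\|Dg\|,\,1-g\bigr),
\]
which is zero only for $D=0$.

\begin{lem}\label{lem:spacing}
Let $D\ge1$. Distinct elements of $E(D)$ differ by more than $1/(3\lambda(D))$.
Every set of at least $6/\lambda(D)$ consecutive non-negative integers meets $E(D)$.
\end{lem}

This is a standard consequence of the fact that $g$ is badly approximable; a proof
is in Appendix~\ref{app:spacing}.

\para{Tests}
Seeing an $i$-event proves that $D_i\ne0$. However, no fixed number of shifts
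without an event proves that $D_i=0$, because $\lambda(D)$ can be arbitrarily small.
We let the path choose a very slow timer, and make it check each new counter value
against that timer. For $i\in\{1,2\}$, we define two sets of non-empty sequences of
shifts:
\begin{itemize}
\item $\Wide(i)$ contains the sequences with a contiguous part that has two
$i$-events and no $3$-event;
\item $\Zero(i)$ contains the sequences with no $i$-event and at least $325$
$3$-events.
\end{itemize}
Both are regular languages over the finite set of shifts. We implement each by a
subgraph whose paths from entry to exit spell exactly that language, and in which
no edge enters the entry or leaves the exit.

\begin{lem}\label{lem:tests}
Consider a $g$-feasible path that arrives at a test with $D_i\ge0$ and $D_3\ge1$, and
put $\tau=\lambda(D_3)$.
\begin{enumerate}
\item If it has a $g$-feasible extension through $\Wide(i)$, then
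$\lambda(D_i)>\tau/18$.
\item If it has a $g$-feasible extension through $\Zero(i)$, then
$\lambda(D_i)<\tau/18$.
\item If $\lambda(D_i)\ge42\tau$, then it has a $g$-feasible extension through
$\Wide(i)$.
\item If $D_i=0$, then it has a $g$-feasible extension through $\Zero(i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\lambda=\lambda(D_i)$. During a test, the offsets are constant and $n_0$ runs
through consecutive integers, so Lemma~\ref{lem:spacing} applies.

For (1), let $L$ be the length of a part with two $i$-events and no $3$-event. Then
$D_i\ne0$ and $1/(3\lambda)<L<6/\tau$, which gives the claim.

For (2), the claim is clear if $D_i=0$. Otherwise, let $L$ be the length of the
sequence. It has $325$ $3$-events and no $i$-event, so $324/(3\tau)<L<6/\lambda$,
which again gives the claim.

For (3), shift until a $3$-event occurs. The next $\lfloor1/(3\tau)\rfloor$ shifts
contain no $3$-event. Since $2\lceil6/\lambda\rceil\le14/\lambda\le1/(3\tau)$, they
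contain two disjoint stretches of length $\lceil6/\lambda\rceil$, and hence two
$i$-events.

For (4), there are no $i$-events, and $3$-events keep recurring.
\end{proof}

\para{The reduction}
Given $\M$, the budget graph $\G_\M$ has two parts, which share only $q_0$ and $q_f$.
The \emph{baseline part} is a copy of $\G_0$ in which each edge has its effect on all
four pairs. The \emph{simulation part} has a vertex for each instruction of $\M$, with
the halting instruction identified with $q_f$. It is connected as follows.
\begin{itemize}
\item From $q_0$, it applies $\mathit{start}$ to all four pairs, takes $\up(3)$ one or
more times, and arrives at the first instruction.
\item From an instruction that increments $c_i$, it takes $\up(i)$ and then
$\Wide(i)$, and arrives at $l$.
\item From an instruction that tests $c_i$, there are two routes. One takes $\Zero(i)$
and arrives at $l$. The other takes $\Wide(i)$ and then $\down(i)$, and arrives at $l'$.
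\end{itemize}
All intermediate vertices are fresh.

\para{Correctness}
The next lemma shows that, at cost $g$, the simulation is exact.

\begin{lem}\label{lem:simulation}
The simulation part has a $g$-feasible accepting path if and only if $\M$ halts.
\end{lem}

\begin{proof}
Take a $g$-feasible accepting path. From the first instruction onwards, $D_3\ge1$ is
constant. Put $\tau=\lambda(D_3)$. We show by induction that, at successive instruction
vertices:
\begin{enumerate}
\item[(i)] the instruction and the offsets $(D_1,D_2)$ are the successive configurations
of $\M$;
\item[(ii)] $\lambda(D)>\tau/18$ for every integer $D$ with $1\le D\le\max(D_1,D_2)$.
\end{enumerate}
Both hold initially, since $D_1=D_2=0$. An increment preserves (i). It also preserves
(ii), because Lemma~\ref{lem:tests}(1) applies to the new value of $D_i$. If the path
takes $\Zero(i)$, then Lemma~\ref{lem:tests}(2) and (ii) imply $D_i=0$, so this is the
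correct branch. If it takes $\Wide(i)$ and $\down(i)$, then $D_i\ne0$ before the
decrement by Lemma~\ref{lem:tests}(1), so this branch is correct too. Neither branch
increases an offset, so (ii) is preserved. As the path reaches $q_f$, the machine halts.

Conversely, suppose that $\M$ halts, and let $R\ge1$ bound its counters. Since $g$ is
irrational, there is an integer $m\ge1$ with
\[
  42\,\lambda(m)\le\min_{1\le D\le R}\lambda(D).
\]
Take $\up(3)$ exactly $m$ times and then follow the computation of $\M$. Each test
$\Wide(i)$ is entered with $1\le D_i\le R$, and each test $\Zero(i)$ with $D_i=0$. By
Lemma~\ref{lem:tests}(3) and (4), all of them can be passed $g$-feasibly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\A_\M=\A(\G_\M)$ and $\A_\M'=\A'(\G_\M)$. They have nine clocks, and their
constants are at most $T+4=184$. Every cycle traverses a whole chain, and so resets
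every clock.

By Lemma~\ref{lem:g0}, the baseline part has a $p$-bounded accepting path for each
$p\in(\frac12,g)$, and no $p$-feasible accepting path for $p\ge g$. For $p\ge g$, every
$p$-feasible path in the simulation part is $p$-bounded by Lemma~\ref{lem:pair}(2). So
the boundedness assumption of Theorem~\ref{thm:transfer} holds, and it remains to
determine $F(\G_\M)$.

If $\M$ does not halt, then $g\notin F(\G_\M)$ by Lemma~\ref{lem:simulation}. Hence
$F(\G_\M)=(0,g)$.

If $\M$ halts, some accepting path is $g$-feasible. Since $g$ is irrational,
\eqref{eq:path} shows that this path is also $p_0$-feasible for some $p_0>g$. Every
$p_0$-feasible accepting path lies in the simulation part, where each edge advances
pair $0$. By Lemma~\ref{lem:pair}(2), such a path has at most $g/(p_0-g)$ edges, so
there are only finitely many of them. Let $\mu$ be the largest of their rational
bounds from~\eqref{eq:path}. Then $F(\G_\M)=(0,\mu]$ and $\mu>g$. Finally, accepting
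paths have at least two edges, and $2(1-g)>g$. So Lemma~\ref{lem:pair}(2) gives
$1\notin F(\G_\M)$, and $\mu<1$.

In both cases, Theorem~\ref{thm:transfer} now gives the stated conclusions.
\end{proof}

\section{Conclusions}

We have shown that the permissiveness, the safety margin and the largest admissible
perturbation of a timed automaton have no exact algorithms. Two loops at a single
vertex of a budget graph already produce an irrational value, and four pairs of
budgets produce undecidability. The known exact methods for acyclic automata, flat
automata and lassos therefore cannot be extended to all timed automata, although
approximation remains possible.

We have not tried to minimise the number of clocks, and we leave open whether exact
algorithms exist for automata with fewer than nine. Also, every value arising in our
constructions is rational or quadratic. We do not know whether these quantities can
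be transcendental.

\begin{thebibliography}{99}\small
\bibitem{AD94} R.~Alur and D.~Dill. A theory of timed automata. \emph{Theoretical
Computer Science}, 126(2), 1994.
\bibitem{AHV93} R.~Alur, T.~Henzinger and M.~Vardi. Parametric real-time reasoning. In
\emph{Proc.\ STOC}, 1993.
\bibitem{BJW02} J.~Bernet, D.~Janin and I.~Walukiewicz. Permissive strategies: from
parity games to safety games. \emph{RAIRO Theoretical Informatics and Applications},
36(3), 2002.
\bibitem{BM02} T.~Bousch and J.~Mairesse. Asymptotic height optimization for topical IFS,
Tetris heaps, and the finiteness conjecture. \emph{Journal of the AMS}, 15(1), 2002.
\bibitem{BDMR09} P.~Bouyer, M.~Duflot, N.~Markey and G.~Renault. Measuring permissivity
in finite games. In \emph{Proc.\ CONCUR}, 2009.
\bibitem{BFM15} P.~Bouyer, E.~Fang and N.~Markey. Permissive strategies in timed automata
and games. In \emph{Proc.\ AVoCS}, 2015.
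\bibitem{BMS11} P.~Bouyer, N.~Markey and O.~Sankur. Robust model-checking of timed
automata via pumping in channel machines. In \emph{Proc.\ FORMATS}, 2011.
\bibitem{BMRS19} D.~Busatto-Gaston, B.~Monmege, P.-A.~Reynier and O.~Sankur. Robust
controller synthesis in timed B\"uchi automata: a symbolic approach. In
\emph{Proc.\ CAV}, 2019.
\bibitem{CDHR10} K.~Chatterjee, L.~Doyen, T.~Henzinger and J.-F.~Raskin. Generalized
mean-payoff and energy games. In \emph{Proc.\ FSTTCS}, 2010.
\bibitem{CHP11} K.~Chatterjee, T.~Henzinger and V.~Prabhu. Timed parity games: complexity
and robustness. \emph{Logical Methods in Computer Science}, 7(4), 2011.
\bibitem{CJMM20} E.~Clement, T.~J\'eron, N.~Markey and D.~Mentr\'e. Computing
maximally-permissive strategies in acyclic timed automata. In \emph{Proc.\ FORMATS},
LNCS 12288, 2020. arXiv:2007.01815.
\bibitem{DGM17} L.~Daviaud, P.~Guillon and G.~Merlet. Comparison of max-plus automata and
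joint spectral radius of tropical matrices. In \emph{Proc.\ MFCS}, 2017.
\bibitem{DDMR08} M.~De~Wulf, L.~Doyen, N.~Markey and J.-F.~Raskin. Robust safety of timed
automata. \emph{Formal Methods in System Design}, 33, 2008.
\bibitem{DFKPU15} K.~Dr\"ager, V.~Forejt, M.~Kwiatkowska, D.~Parker and M.~Ujma.
Permissive controller synthesis for probabilistic systems. \emph{Logical Methods in
Computer Science}, 11(2:16), 2015.
\bibitem{HRSV02} T.~Hune, J.~Romijn, M.~Stoelinga and F.~Vaandrager. Linear parametric
model checking of timed automata. \emph{Journal of Logic and Algebraic Programming},
52--53, 2002.
\bibitem{JR11} R.~Jaubert and P.-A.~Reynier. Quantitative robustness analysis of flat
timed automata. In \emph{Proc.\ FoSSaCS}, 2011.
\bibitem{JLR15} A.~Jovanovi\'c, D.~Lime and O.~H.~Roux. Integer parameter synthesis for
real-time systems. \emph{IEEE Transactions on Software Engineering}, 41(5), 2015.
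\bibitem{Lot02} M.~Lothaire. \emph{Algebraic Combinatorics on Words}. Cambridge
University Press, 2002.
\bibitem{Mil00} J.~Miller. Decidability and complexity results for timed automata and
semi-linear hybrid automata. In \emph{Proc.\ HSCC}, 2000.
\bibitem{Min67} M.~Minsky. \emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.
\bibitem{Pur00} A.~Puri. Dynamical properties of timed automata. \emph{Discrete Event
Dynamic Systems}, 10, 2000.
\bibitem{San15} O.~Sankur. Symbolic quantitative robustness analysis of timed automata.
In \emph{Proc.\ TACAS}, 2015.
\bibitem{SBMR13} O.~Sankur, P.~Bouyer, N.~Markey and P.-A.~Reynier. Robust controller
synthesis in timed automata. In \emph{Proc.\ CONCUR}, 2013.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:enlarge} (Enlargement)}\label{app:enlarge}

In $\A'(\G)[1-p]$, the four kinds of constraint become
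\[
  x_j\le U_j-p,\qquad x_j\le2-p,\qquad y\ge B_j+p,\qquad T+p\le y\le T+2-p,
\]
and $m_j=2k_j-1$ for all edges.

\para{From runs to paths}
Take a run that reaches the target, and define $r^t$ and $s^t$ as in the proof of
Lemma~\ref{lem:perm}. In round $1$,
\[
  s^1\le U_j-p+(m_j-1)(2-p)=B_j+2a_j-m_jp=B_j+p+2r^1_j .
\]
The bounds used to derive~\eqref{eq:step} are now enforced directly by the guards, so
\eqref{eq:step} holds in all later rounds. Hence $s^t\le B_j+p+2r^t_j$ for all $t$. Since
$s^t\ge B_j+p$, we get $r^t_j\ge0$, and the path is $p$-feasible.

\para{From paths to runs}
Take a $p$-bounded accepting path and define $z_{j,i}$ by~\eqref{eq:schedule}. Take the
$i$th transition of block $j$ when $y=z_{j,i}+p$, and the tick when $y=T+p$. These times
increase within each round, as in Lemma~\ref{lem:perm}, and the guard of the tick holds
because $p\le1$. Consecutive transitions of a block are $2-p$ apart, and the last has
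$y=B_j+2r'_j+p\ge B_j+p$. At the first transition of block $j$ in round $1$,
\[
  x_j=z_{j,1}+p=B_j+2a_j-2(m_j-1)+(m_j-2k_j)p=U_j-p .
\]
In a later round, the calculation in~\eqref{eq:first} gives
\[
  x_j=z_{j,1}+p+(T+p)-(B_j+2r_j+p)=U_j-p .
\]
All guards hold, so the run reaches the target.\qed

\subsection{Proof of Lemma~\ref{lem:spacing} (Spacing of Events)}\label{app:spacing}

Put $\beta=1-g<\frac12$, $t=\{Dg\}$ and $\lambda=\lambda(D)$. We have $f_n=0$ if and only
if $\{ng\}\in[0,\beta)$. So $n\in E(D)$ if and only if $\{ng\}$ lies in the set $J$ of
those $z\in[0,\beta)$ with $\{z+t\}\notin[0,\beta)$. Explicitly,
\[
  J=\begin{cases}
    [\beta-t,\beta) & \text{if } t<\beta,\\
    [0,\beta) & \text{if } \beta\le t\le1-\beta,\\
    [0,1-t) & \text{if } t>1-\beta .
  \end{cases}
\]
In each case, $J$ is an interval of length $\lambda$.

\para{Lower bound}
Let $k\ge1$, and let $h$ be the integer nearest to $kg$. The product
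\[
  (h-kg)\bigl(h+k(1+g)\bigr)=h^2+hk-k^2
\]
is an integer, and it is non-zero because $g$ is irrational. Its second factor has
absolute value at most $k\sqrt5+\frac12<3k$. Therefore $\|kg\|>1/(3k)$. If $n$ and $n+k$
both belong to $E(D)$, then $\|kg\|\le\lambda$, and so $k>1/(3\lambda)$.

\para{Upper bound}
Let $q$ be the least Fibonacci number with $q\ge3/\lambda$, and let $h$ be the preceding
one. Consecutive Fibonacci numbers have ratio at most $2$, so $q<6/\lambda$. The fraction
$h/q$ is a continued fraction convergent of $g$. It is thus in lowest terms and satisfies
$|g-h/q|<1/q^2$.

Fix $n\ge0$. Modulo $1$, the points $ng+jh/q$ for $0\le j<q$ are equally spaced at distance
$1/q$. The closed middle third of $J$ has length $\lambda/3\ge1/q$, so it contains one of
them. For this $j$, the point $(n+j)g$ is less than $1/q\le\lambda/3$ away, and therefore
lies in $J$ modulo $1$. Hence any $q$ consecutive non-negative integers include an element
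of $E(D)$.\qed

\end{document}
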